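\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{Cuc}{Cuculescu's construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[Vector-valued noncommutative weak type inequalities]
{Noncommutative weak type inequalities for Hilbert space valued martingales and singular integrals}
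\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section*{Introduction}

Much of classical Littlewood-Paley theory rests on one principle. Martingale transforms and Calder\'on-Zygmund operators remain of weak type $(1,1)$ when they act on functions with values in a Hilbert space $\HH$ and their coefficients or kernels take values in $\B(\HH,\KK)$, see \cite{BCP,Bu}. Square functions correspond to $\HH=\C$. The operators which rebuild a function from its pieces correspond to $\KK=\C$. Mei and Parcet \cite{MP} obtained the noncommutative form of the first case and proposed it as the beginning of a vector-valued theory. Here we treat arbitrary $\HH$ and $\KK$. The classical principle is then false as it stands, and we find the exact condition on the coefficients that restores it.

Let $(\M,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace. Hilbert spaces are separable, and $(\delta_m)$ denotes an orthonormal basis. For $y=\sum_m y_m\otimes\delta_m$ put
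$$\|y\|_{L_p(\M;\HH_r)}=\Big\|\Big(\sum_m y_my_m^*\Big)^{\frac12}\Big\|_p,\qquad
\|y\|_{L_p(\M;\HH_c)}=\Big\|\Big(\sum_m y_m^*y_m\Big)^{\frac12}\Big\|_p.$$
The space $L_p(\M;\HH_{rc})$ is the sum of the row and column spaces for $p\le2$ and their intersection for $p>2$. Likewise, $L_{1,\infty}(\M;\HH_{rc})$ is the sum of the two weak $L_1$ spaces. In this notation, \cite[Theorem A1]{MP} reads
\begin{equation}\label{MP}
\Big\|\sum_k df_k\otimes\xi_k\Big\|_{L_{1,\infty}(\M;\KK_{rc})}\lesssim\sup_k\|\xi_k\|_\KK\,\|f\|_1 .
\end{equation}

We now let $f$ be $\HH$-valued and take the $\xi_k$ in a set $\Xi\subset\B(\HH,\KK)$, writing $\xi$ for $id\otimes\xi$. Let $\tr_\KK$ be the partial trace over $\KK$. Define $\kappa(\Xi)$ as the least constant such that
\begin{equation}\label{kappa}
\Big\|\sum_k\xi_k^*y_k\xi_k\Big\|\le\kappa(\Xi)^2\max\Big\{\Big\|\sum_k y_k\Big\|,\ \Big\|\sum_k\tr_\KK y_k\Big\|\Big\}
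\end{equation}
for all $d\ge1$, all finite sequences $(\xi_k)$ in $\Xi$ and all positive finite rank operators $y_k$ on $\C^d\otimes\KK$. Define $\kappa_c(\Xi)$ in the same way, keeping only the first term of the maximum. Taking $d=1$ and one operator $y$ of rank one shows that $\|\xi\|\le\kappa(\Xi)\le\kappa_c(\Xi)$ for $\xi\in\Xi$. Below, $(\eps_k)$ are independent random signs.

\begin{TheoA}
Let $0\in\Xi\subset\B(\HH,\KK)$. The following are equivalent.
\begin{itemize}
\item[i)] There is $C_1$ such that, for every $(\M,\tau)$, every filtration and every finite sequence $(\xi_k)$ in $\Xi$,
$$\Big\|\sum_k\xi_k\,df_k\Big\|_{L_{1,\infty}(\M;\KK_{rc})}\le C_1\|f\|_{L_1(\M;\HH_{rc})}.$$
\item[ii)] There is $C_2$ such that, for every $(\M,\tau)$ and every finite sequence $(\xi_k)$ in $\Xi$,
$$\E\Big\|\sum_k\eps_k\xi_kx_k\Big\|_{L_1(\M;\KK_{rc})}\le C_2\,\E\Big\|\sum_k\eps_kx_k\Big\|_{L_1(\M;\HH_c)}.$$
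\item[iii)] $\kappa(\Xi)<\infty$.
\end{itemize}
The optimal $C_1$ and $C_2$ are comparable to $\kappa(\Xi)$ up to absolute constants. The same holds with column spaces throughout and $\kappa_c$ in place of $\kappa$.
\end{TheoA}

Infinite transforms are covered by the density of finite martingales. The Hilbert-Schmidt unit ball satisfies $\kappa\le1$. This is the endpoint of the following optimal scale of Schatten classes, in which $\Sc_\infty=\B(\HH,\KK)$.

\begin{TheoB}
Let $1\le p<\infty$ and $1/\bar p=|1/p-1/2|$. The transform $Tf=\sum_k\xi_kdf_k$ satisfies
\begin{align*}
\|Tf\|_{L_{1,\infty}(\M;\KK_{rc})}&\lesssim\sup_k\|\xi_k\|_{\Sc_2}\,\|f\|_{L_1(\M;\HH_{rc})},\\
\|Tf\|_{L_p(\M;\KK_{rc})}&\le c_p\sup_k\|\xi_k\|_{\Sc_{\bar p}}\,\|f\|_{L_p(\M;\HH_{rc})}\qquad(p>1).
\end{align*}
Conversely, let $\HH,\KK$ be infinite-dimensional and let $\Xi\ni0$ be invariant under multiplication by unitaries on both sides. If all transforms with coefficients in $\Xi$ are uniformly of type $(p,p)$, or of weak type when $p=1$, then $\Xi$ is bounded in $\Sc_{\bar p}$.
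\end{TheoB}

The operator and Hilbert-Schmidt norms agree when $\HH$ or $\KK$ is one-dimensional. For $\HH=\C$ we thus recover \eqref{MP}. For $\KK=\C$ we get the weak type of its adjoint,
$$\Big\|\sum_{k,m}\xi_{km}\,dg^m_k\Big\|_{1,\infty}\lesssim\sup_k\Big(\sum_m|\xi_{km}|^2\Big)^{\frac12}\,\Big\|\sum_mg^m\otimes\delta_m\Big\|_{L_1(\M;\ell^2_{rc})},$$
which is the endpoint missing from the $L_p$ estimates of \cite[Remark 1.3]{MP}. The column form of Theorem A also determines when the row/column splitting in \eqref{MP} is unnecessary, see Paragraph \ref{comments}.

We turn to singular integrals. Let $\Xi$ be bounded, absolutely convex and weak operator closed, with gauge $\|\ \|_\Xi$. Let $T:L_2(\R^n;\HH)\to L_2(\R^n;\KK)$ be bounded, with $Tf(x)=\int k(x,y)f(y)\,dy$ off the support of any compactly supported $f$. For scalar functions $g,h$, write $\langle Tg,h\rangle$ for the operator $v\mapsto\int T(gv)\,h$. We use the $\ell_\infty$ metric on $\R^n$. Sums over dyadic cubes $Q$ include a sum over their $2^n-1$ real Haar functions $h_Q$, with $|h_Q|=|Q|^{-1/2}1_Q$. Our assumptions are those of the $T1$ theorem, measured in $\|\ \|_\Xi$:
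\begin{itemize}
\item[a)] $\|k(x,y)\|_\Xi\le|x-y|^{-n}$.
\item[b)] For some $0<\gamma\le1$ and all $|y-y'|\le\frac12|x-y|$,
$$\|k(x,y)-k(x,y')\|_\Xi+\|k(y,x)-k(y',x)\|_\Xi\le\frac{|y-y'|^\gamma}{|x-y|^{n+\gamma}}.$$
\item[c)] For every dyadic cube $Q$, we have $\|\langle T1_Q,1_Q\rangle\|_\Xi\le|Q|$ and
$$\sum_{R\subset Q}\Big(\|\langle T1_Q,h_R\rangle\|_\Xi^2+\|\langle Th_R,1_Q\rangle\|_\Xi^2\Big)\le|Q|.$$
\end{itemize}

\begin{TheoC}
Let $\A=L_\infty(\R^n)\bar\otimes\M$. If $T$ satisfies \emph{a), b), c)}, then
$$\|Tf\|_{L_{1,\infty}(\A;\KK_{rc})}\le c_{n,\gamma}\,\kappa(\Xi)\,\|f\|_{L_1(\A;\HH_{rc})}.$$
Conversely, a constant valid for all $\M$ and all convolution operators satisfying \emph{a), b), c)} is at least $c'_{n}\kappa(\Xi)$, with $c_n'>0$. Both assertions hold with column spaces throughout and $\kappa_c$ in place of $\kappa$.
\end{TheoC}

Let us compare with earlier work. Weak type estimates for commuting coefficients and kernels are due to Randrianantoanina \cite{R1} and Parcet \cite{Pa}. The paper \cite{R1} also contains the weak type form of Stein's inequality, a particular estimate with column valued input. After \cite{MP}, Cadilhac \cite{Ca} simplified the Calder\'on-Zygmund theory. The kernel regularity was lowered by Cadilhac, Conde-Alonso and Parcet \cite{CCP}, and recently in \cite{CLW,HWWX,La}. In these weak type theorems the kernel commutes with the function, whereas our coefficients act on a column by left matrix multiplication. For noncommuting symbols, the closest result is that of Hong, L\'opez-S\'anchez, Martell and Parcet \cite{HLMP} on dyadic and martingale operators. They split $f$ into two pieces and let the symbol act on the left of one and on the right of the other, which does not bound the given operator on $f$.

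Condition ii) is an $R$-boundedness condition. Its role in UMD spaces is well known \cite{HW,We}, but that theory does not reach $L_1(\M)$. One can also write a transform with Hilbert-Schmidt coefficients as a conditional expectation of a transform with commuting coefficients. This does not help at the endpoint, since conditional expectations are unbounded on $L_{1,\infty}$.

Our substitute for Gundy's decomposition is the factorization
$$dF_k=(\1+F_{k-1})^{\frac12}\,z_k\,(\1+F_{k-1})^{\frac12}$$
of a positive martingale. The concavity of the logarithmic determinant controls the $z_k$. This idea comes from the work of Treil and Volberg \cite{TV} on matrix weights. The coefficients touch only the left factor, and \eqref{kappa} provides projections which keep that factor bounded.

Theorems A and B are proved in Section \ref{S1}, and Theorem C in Section \ref{S2}. Appendix A contains a commutative $L_2$ estimate used in the latter.

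\numberwithin{equation}{section}

\section{Martingale transforms}\label{S1}

A filtration is an increasing sequence of unital von Neumann subalgebras $\M_k$ with weak$^*$ dense union, on each of which $\tau$ is semifinite. We write $f_k=\mathsf E_kf$ for the conditional expectations, and $df_1=f_1$. We shall use the following result from \cite{Cu}.

\begin{Cuc}
Given $D\in L_1(\M)_+$, there are decreasing projections $q_k\in\M_k$ with $q_kD_kq_k\le q_k$ and $\tau(\1-\bigwedge_kq_k)\le\|D\|_1$.
\end{Cuc}

For $y\in L_2(\M;\KK)$ set
$$N(y)=\inf\Big\{\tau(\1-q)+\|qyq\|_2^2\ :\ q\in\M\text{ a projection}\Big\}.$$
Part d) of the next lemma is the triangular truncation device of \cite{R2,MP}.

\begin{lemma}\label{N}
The functional $N$ has these properties:
\begin{itemize}
\item[a)] $N(y)\le\|y\|_2^2$ and $N(y+y')\le2N(y)+2N(y')$.
\item[b)] $N(y)\le2\|y\|_{L_1(\M;\KK_{rc})}$.
\item[c)] $N(py)\le\tau(p)$ and $N(yp)\le\tau(p)$ for projections $p\in\M$.
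\item[d)] $\|y\|_{L_{1,\infty}(\M;\KK_{rc})}\le6\sup_{\lambda>0}\lambda N(y/\lambda)$.
\end{itemize}
\end{lemma}

\dem For a), take $q=\1$, respectively the meet of two projections. For b), write $y=A+B$ and take the meet of the spectral projections of $(\sum A_mA_m^*)^{1/2}$ and $(\sum B_m^*B_m)^{1/2}$ for $[0,1]$. For c), take $q=\1-p$.

Let $C$ exceed the supremum in d). For $s\in\mathbb Z$ choose $q_s$ with $\tau(\1-q_s)\le2^{-s}C$ and $\|q_syq_s\|_2^2\le2^sC$. The projections $w_\ell=\bigwedge_{s\ge\ell}q_s$ increase to $\1$, and
$$\tau(\1-w_\ell)\le2^{1-\ell}C,\qquad\|w_\ell yw_\ell\|_2^2\le2^\ell C.$$
Put $\pi_i=w_i-w_{i-1}$. By telescoping, $y=A+B$ in $L_2$, where $A=\sum_i\pi_iyw_i$ and $B=\sum_iw_{i-1}y\pi_i$. Orthogonality gives $\|w_\ell A\|_2\le\|w_\ell yw_\ell\|_2$. If $p$ is the spectral projection of $(\sum A_mA_m^*)^{1/2}$ for $(\lambda,\infty)$ and $\lambda\le2^\ell<2\lambda$, then
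$$\tau(p)\le\tau(\1-w_\ell)+\tau(p\wedge w_\ell)\le2^{1-\ell}C+\lambda^{-2}2^\ell C\le3C/\lambda.$$
The column $B$ is treated symmetrically. \fin

\noindent\textbf{Reductions.} In proving weak type inequalities we normalize $\kappa(\Xi)\le1$. Passing to $\M^{\mathrm{op}}$ exchanges rows and columns and changes neither $T$ nor $N$. By Lemma \ref{N}, homogeneity and density, it is therefore enough to show that
\begin{equation}\label{goal}
N(Tf)\lesssim\|f\|_{L_1(\M;\HH_c)}
\end{equation}
for $f$ in the algebraic tensor product $(L_1(\M)\cap\M)\otimes\HH$. By a), we may approximate $Tf$ in $L_2$. So we may compress to finite-dimensional subspaces and add zero coordinates until $\HH=\KK=\C^m$. Neither operation increases $\kappa$.

Let $\RR=\M\otimes M_m$, $\bar\tau=\tau\otimes\tr$ and $e=\1\otimes e_{11}$. We identify $L_p(\M;\C^m_c)$ with $L_p(\RR)e$, and $e\RR e$ with $\M$. Elements $a$ of $\M$ multiply those of $\RR$ as $a\otimes1$, but their traces and norms are always computed in $\M$. Splitting $f$ into four positive elements of $\RR$, we may assume that
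$$f=Fe\quad\text{with}\quad0\le F\in L_1(\RR)\cap\RR,$$
and we must prove $N(Tf)\lesssim\|F\|_1$. If $P\in\RR$ is a projection and $y$ is a column, the right support of $Py$ belongs to $\M$ and is equivalent in $\RR$ to a subprojection of $P$. Hence
\begin{equation}\label{rank}
N(Py)\le\bar\tau(P).
\end{equation}

For the column statements we replace $\|qyq\|_2$ by $\|yq\|_2$ in the definition of $N$. The resulting functional dominates $\tau\{|y|>1\}$. It satisfies a), b) with the column norm, the second half of c), and \eqref{rank}.

\begin{lemma}\label{dom}
Let $\kappa(\Xi)\le1$ and $F\in L_1(\RR)_+$. There are $G\in L_1(\RR)_+$ and $\rho\in L_1(\M)_+$ with $\|G\|_1+\|\rho\|_1\le\|F\|_1$ such that
$$\xi F\xi^*\le G+\rho\otimes1\qquad\text{for all }\xi\in\Xi.$$
If $\kappa_c(\Xi)\le1$, one can take $\rho=0$.
\end{lemma}

\dem Represent $\M$ on a Hilbert space and compress to its finite-dimensional subspaces. This shows that \eqref{kappa} holds for $y_k\in\RR_+$. Normalize $\|F\|_1=1$ and consider
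$$\mathcal C=\Big\{\Big(\sum_ky_k,\sum_k\tr_\KK y_k\Big)\ :\ y_k\in\RR_+,\ \xi_k\in\Xi,\ \sum_k\bar\tau(\xi_kF\xi_k^*y_k)=1\Big\}.$$
If $\mathcal C$ is empty, every $\xi F\xi^*$ vanishes. Otherwise $\mathcal C$ is a convex set of positive elements of $\RR\oplus\M$, all of norm at least $1$ by \eqref{kappa}. Separate it from the open convex set of self-adjoint elements with spectrum in $(-\infty,1)$. That set contains the negative cone, so we obtain a state $\omega=\omega_1\oplus\omega_2$ with $\omega\ge1$ on $\mathcal C$. In particular
$$\bar\tau(\xi F\xi^*y)\le\omega_1(y)+(\omega_2\otimes\tr)(y)\qquad(\xi\in\Xi,\ y\in\RR_+).$$
Taking the normal part of a functional preserves order \cite[Theorem III.2.14]{Ta}, and the left side is normal. The inequality thus persists for the normal parts of $\omega_1$ and $\omega_2$. Their densities are $G$ and $\rho$. For $\kappa_c$, argue in $\RR$ alone. \fin

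\begin{lemma}\label{logdet}
Let $0\le F\in L_1(\RR)\cap\RR$. Put $V_k=(\1+F_k)^{1/2}$ and $z_k=V_{k-1}^{-1}\,dF_k\,V_{k-1}^{-1}$ for $k\ge2$. Then $\mathsf E_{k-1}z_k=0$ and
$$\sum_{k\ge2}\bar\tau\big(\min\{z_k^2,|z_k|\}\big)\le4\|F\|_1.$$
\end{lemma}

\dem The first assertion is the bimodule property. For $0\le t\le1$, the operator $\1+F_{k-1}+t\,dF_k=V_{k-1}(\1+tz_k)V_{k-1}$ is positive and invertible, and
$$\frac d{dt}\bar\tau\log(\1+F_{k-1}+t\,dF_k)=\bar\tau\big((\1+F_{k-1}+t\,dF_k)^{-1}dF_k\big)=\bar\tau\big((\1+tz_k)^{-1}z_k\big).$$
Integrating and using $\bar\tau(z_k)=0$, we get
$$\bar\tau\big(z_k-\log(\1+z_k)\big)=\bar\tau\log(\1+F_{k-1})-\bar\tau\log(\1+F_k).$$
The sum over $k$ is at most $\bar\tau\log(\1+F_1)\le\|F\|_1$. It remains to note that $z-\log(1+z)\ge\frac14\min\{z^2,|z|\}$ for real $z>-1$. \fin

\subsection{Weak type $(1,1)$ boundedness}\label{suff}

We prove iii) $\Rightarrow$ i) in Theorem A. Take $G,\rho$ from Lemma \ref{dom} and put $\sigma=eFe\in L_1(\M)_+$. Let $P_k$ be the Cuculescu projections of $G$ in $\RR$, and $q_k$ those of $\rho+\sigma$ in $\M$. Set $r_k=P_k\wedge(q_k\otimes1)$, and let $P,q,r$ be the meets of the three sequences. For $\xi\in\Xi$ we have
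\begin{equation}\label{weights}
\xi V_k^2\xi^*\le\1+G_k+\rho_k\otimes1,\qquad eV_k^2e=\1_\M+\sigma_k.
\end{equation}
Consequently
\begin{equation}\label{sides}
\|r_k\xi V_k\|^2\le3,\qquad\|V_keq_k\|^2\le2.
\end{equation}
Moreover $\bar\tau(q\otimes1-r)\le\bar\tau(\1-P)\le\|F\|_1$ and $\tau(\1-q)\le2\|F\|_1$. Any column $y$ in $L_2$ can be written as
$$y=ryq+(q\otimes1-r)yq+(\1-q)yq+y(\1-q).$$
Hence Lemma \ref{N} and \eqref{rank} give
\begin{equation}\label{cut}
N(y)\lesssim N(ryq)+\|F\|_1.
\end{equation}

Let $\tilde z_k=z_k\chi_{[-1,1]}(z_k)$, $z_k'=\tilde z_k-\mathsf E_{k-1}\tilde z_k$ and $z_k''=z_k-z_k'$. By Lemma \ref{logdet},
$$\sum_k\|z_k'\|_2^2\le4\|F\|_1,\qquad\sum_k\|z_k''\|_1\le8\|F\|_1.$$
Since $r\le r_{k-1}$ and $q\le q_{k-1}$, we have $r(Tf)q=r(\xi_1f_1+Y'+Y'')q$, where
$$Y'=\sum_{k\ge2}(r_{k-1}\xi_kV_{k-1})\,z_k'\,(V_{k-1}eq_{k-1})$$
and $Y''$ is defined in the same way with $z_k''$. The summands of $Y'$ are martingale differences. Thus \eqref{sides} yields $\|Y'\|_2^2\le24\|F\|_1$ and $\|Y''\|_1\le8\sqrt6\,\|F\|_1$. Also $\|\xi_1f_1\|_1\le\|F\|_1$. Now Lemma \ref{N} and \eqref{cut} prove \eqref{goal}.

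In the column case $\rho=0$. We take $r_k=P_k$ and obtain \eqref{cut} from $y=Pyq+(\1-P)yq+y(\1-q)$. The rest is unchanged. \fin

\subsection{Necessity of the condition}\label{nec}

We show that each of i) and ii) implies iii). Consider data in \eqref{kappa} for which the maximum is at most $1$. After splitting the $y_k$ into rank one operators, adding zero terms and enlarging $d$, we may assume that $y_j=\eta_j\eta_j^*$ for $1\le j\le d$, with $\eta_j\in\C^d\otimes\KK$. We have to bound
$$\Lambda=\Big|\sum_jc_j\langle\xi_jv,\eta_j\rangle\Big|$$
for unit vectors $v\in\C^d\otimes\HH$ and $c\in\C^d$. Identify $M_d\otimes\KK$ with the operators from $\C^d$ to $\C^d\otimes\KK$, and use the pairing $\sum_m\tr(Z_m^*Y_m)$. Our normalization says exactly that $\eta=\sum_j\eta_j\delta_j^*$ has column and row norms at most $1$ in $L_\infty$.

Assume ii) and take $x_j=c_jv\delta_j^*$. Then $\sum\eps_jx_j$ has rank one and norm one. Pairing $\sum\eps_j\xi_jx_j$ with $\sum\eps_j\eta_j\delta_j^*$ gives $\Lambda\le C_2$.

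Now assume i). To recover a strong norm from a weak one, we tensor this example with the triangular truncation, whose logarithmic growth is classical \cite{KP}. Fix $L\ge3$. Take independent signs $\eps_{s,j}$ on a probability space $\Omega$, for $1\le s\le L$ and $0\le j\le d$. Revealing them in lexicographic order defines a filtration of $\M=L_\infty(\Omega)\otimes M_L\otimes M_d$. Put
\begin{equation}\label{example}
f=\frac1L\sum_{i,s=1}^L\sum_{j=1}^dc_j\,\eps_{i,0}\,\eps_{s,j}\ e_{is}\otimes v\delta_j^*.
\end{equation}
At every point of $\Omega$ this column has rank one and norm one. Use the coefficient $0$ at step $(s,0)$ and $\xi_j$ at step $(s,j)$. Then
\begin{equation}\label{output}
Tf=\frac1L\sum_{i\le s}\sum_{j=1}^dc_j\,\eps_{i,0}\,\eps_{s,j}\ e_{is}\otimes\xi_jv\delta_j^*.
\end{equation}
The matrix $(1/(s-i))_{i\ne s}$ has norm at most $\pi$ by Hilbert's inequality. Therefore
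$$Z=\frac1\pi\sum_{i\ne s}\sum_{j=1}^d\frac{\eps_{i,0}\,\eps_{s,j}}{s-i}\ e_{is}\otimes\eta_j\delta_j^*$$
has row and column norms at most $1$. At every point of $\Omega$, its pairing with $Tf$ has modulus
$$\frac\Lambda{\pi L}\sum_{i<s}\frac1{s-i}\ge\frac\Lambda\pi(\log L-1).$$

By i), $Tf=A+B$, where $a=(\sum A_mA_m^*)^{1/2}$ and $b=(\sum B_m^*B_m)^{1/2}$ have weak $L_1$ norms at most $2C_1$. The pairing is at most $\tr a+\tr b$. The set $\Omega_0$ on which both matrices have norm at most $8C_1$ has probability at least $\frac12$, and
$$\int_{\Omega_0}(\tr a+\tr b)\le2\int_0^{8C_1}\min\{Ld,2C_1/\lambda\}\,d\lambda=4C_1\big(1+\log(4Ld)\big).$$
Letting $L\to\infty$ gives $\Lambda\le8\pi C_1$. In the column case $A=0$, and neither argument uses the row norm of $\eta$. \fin

\subsection{Rademacher sums and Schatten classes}

We finish Theorem A and prove Theorem B. For $y\ge0$ and a vector $\psi=\sum_l\psi_l\otimes\delta_l$,
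$$\|y^{1/2}\xi\psi\|\le\sum_l\|y^{1/2}(\psi_l\otimes\xi\delta_l)\|\le\sum_l\|\xi\delta_l\|\,\|(\tr_\KK y)^{1/2}\psi_l\|.$$
The Cauchy-Schwarz inequality gives
\begin{equation}\label{HS}
\xi^*y\xi\le\|\xi\|_{\Sc_2}^2\,(\tr_\KK y)\otimes1.
\end{equation}
Thus $\kappa(\Xi)\le\sup_{\xi\in\Xi}\|\xi\|_{\Sc_2}$, and the first inequality of Theorem B follows.

Let $1\le p<2$, so that $1/p=1/2+1/\bar p$. By approximation, assume $\HH=\KK=\C^m$. Suppose that $\E\|\sum\eps_kx_k\|_p\le1$ with $x_k\in L_p(\RR)e$. The noncommutative Khintchine inequality \cite{LPP} gives $x_k=x_k'+x_k''$ with
$$\Big\|\Big(\sum_k|x_k'|^2\Big)^{\frac12}\Big\|_p+\Big\|\Big(\sum_k|(x_k'')^*|^2\Big)^{\frac12}\Big\|_p\lesssim1.$$
By polar decomposition, $x_k=a_kbe+ab_ke$, where $a,b\ge0$ lie in the unit ball of $L_{\bar p}(\RR)$ and $\sum_k(\|a_k\|_2^2+\|b_k\|_2^2)\lesssim1$. For contractions $\xi_k$, H\"older's inequality and orthogonality give $\E\|\sum\eps_k\xi_ka_kbe\|_p\lesssim1$. It remains to estimate $\sum\eps_k\xi_kab_ke$.

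First let $p=1$ and $\kappa(\Xi)\le1$. Lemma \ref{dom} for $F=a^2$ gives $\xi_ka=G^{1/2}u_k+\rho^{1/2}u_k'$ with contractions $u_k,u_k'\in\RR$. Hence
$$\sum_k\eps_k\xi_kab_ke=G^{\frac12}\sum_k\eps_ku_kb_ke+\rho^{\frac12}\sum_k\eps_ku_k'b_ke.$$
In expectation, H\"older's inequality bounds the first term in the column $L_1$ norm and the second in the row $L_1$ norm. This proves iii) $\Rightarrow$ ii), also in the column case, and completes the proof of Theorem A.

Next let $1<p<2$ and $\|\xi_k\|_{\Sc_{\bar p}}\le1$. By approximation we may take $a$ bounded. Put $F=a^{\bar p}$ and $\rho=\tr_\HH F$, and write $\xi_k=u|\xi_k|$. For $t>0$, the analytic function
$$z\mapsto(\rho+t)^{-z/2}\,u|\xi_k|^{\bar pz/2}\,F^{z/2}$$
has norm at most $1$ on $\operatorname{Re}z=0$. By \eqref{HS}, the same is true on $\operatorname{Re}z=1$. Apply the three lines lemma at $z=2/\bar p$ and let $t\to0$ to get $\xi_ka^2\xi_k^*\le\rho^{2/\bar p}\otimes1$. Thus $\xi_ka=\rho^{1/\bar p}u_k'$ with contractions $u_k'$, and H\"older's inequality in the row space gives the $L_p$ form of ii).

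Martingale differences are unconditional in noncommutative $L_p$ spaces for $1<p<\infty$ \cite{PX,R1}, hence in the row spaces, the column spaces and their sum. Therefore
$$\|Tf\|_{L_p(\M;\KK_{rc})}\le c_p\,\E\Big\|\sum_k\eps_k\xi_kdf_k\Big\|_{L_p(\M;\KK_{rc})}\le c_p'\|f\|_{L_p(\M;\HH_c)}.$$
Row inputs are symmetric, $p=2$ is orthogonality, and $p>2$ follows by duality.

For the converse, duality allows us to assume $p\le2$, and $p=2$ is immediate. Let $p<2$ and $\xi\in\Xi$. Let $s_1,\dots,s_d$ be the singular values of the restriction of $\xi$ to a $d$-dimensional subspace, with singular vectors $v_1,\dots,v_d$. Given $J\ge d$, unitary invariance provides $\xi_1,\dots,\xi_J\in\Xi$ with $\xi_jv_l=s_lu_{jl}$ for an orthonormal family $(u_{jl})$. For nonnegative sequences $\alpha,\theta$ with $\|\alpha\|_2=1$, take $\M=M_J$ and
$$v=\sum_l\alpha_l\delta_l\otimes v_l,\qquad x_j=J^{-\frac12}v\delta_j^*,\qquad\eta=J^{-\frac12}\sum_{j,l}\eps_j\theta_l(\delta_l\otimes u_{jl})\delta_j^*.$$
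The column $\sum\eps_jx_j$ has rank one and norm one. By assumption, and by Theorem A when $p=1$, the expected norm of $\sum\eps_j\xi_jx_j$ in $L_p(\M;\KK_{rc})$ is at most a constant $C$. Its pairing with $\eta$ equals $\sum_l\alpha_ls_l\theta_l$. In $L_{p'}$, the row norm of $\eta$ is $\|\theta\|_{p'}$ and its column norm is $J^{1/p'-1/2}\|\theta\|_2$. Letting $J\to\infty$ and optimizing in $\alpha$ and $\theta$, we get $\|s\|_{\bar p}\le C$. Hence $\|\xi\|_{\Sc_{\bar p}}\le C$. \fin

\subsection{Further comments}\label{comments}
\mbox{}

\noindent A. \emph{When one square function suffices.} Let $\HH=\C$, so that $\Xi\subset\KK$. Then
$$\kappa_c(\Xi)^2=\inf\big\{\tr D\ :\ \xi\xi^*\le D\text{ for all }\xi\in\Xi\big\}.$$
Indeed, $\xi\xi^*\le D$ implies $\xi^*y\xi\le\tr_\KK(y(1\otimes D))$ for $y\ge0$, which gives one inequality. For the other, apply Lemma \ref{dom} with $\M=\C$ and $F=e$ to the finite-dimensional compressions of $\Xi$, and take a weak$^*$ limit in the trace class. Thus, for $0\in\Xi$, the column square function alone is uniformly of weak type $(1,1)$ for all coefficients in $\Xi$ if and only if $\Xi$ lies in an ellipsoid with square summable semiaxes.

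\smallskip
\noindent B. \emph{Noncommuting predictable coefficients.} Lemma \ref{dom} and Paragraph \ref{suff} apply without change, for column inputs, to contractions $\xi_k\in\M_{k-1}\otimes M_m$ which satisfy \eqref{kappa} for all $y_k\in\RR_+$. In particular, $f\mapsto\sum_{k\ge2}\xi_kdf_k$ is of weak type $(1,1)$ on $\M$ whenever $\xi_k\in\M_{k-1}$ and $\|\sum\xi_k^*y_k\xi_k\|\le\|\sum y_k\|$ for all $y_k\in\M_+$. No commutation is required.

\section{Calder\'on-Zygmund operators}\label{S2}

In this section constants may depend on $n$ and $\gamma$. For the direct part of Theorem C we may assume $\gamma<1$. We make the reductions of Section \ref{S1} with $\A$ in place of $\M$. The span $X$ of $\Xi$ is then a finite-dimensional space normed by $\|\ \|_\Xi$, and $Th_Q$ is a matrix-valued function. Cubes of generation $k$ have side $2^{-k}$. We write $Q^{(s)}$ for the $s$-th ancestor of $Q$ and $f_Q$ for the average of $f$ on $Q$.

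Let $T^t$ be the transpose in the space variable, with kernel $k(y,x)$. Define
$$b_R=\int_{\R^n}T^th_R,\qquad\Pi f=\sum_Rh_R\,b_Rf_R,\qquad T_0=T-\Pi.$$
The following commutative facts are proved in Appendix A.

\begin{lemma}\label{L2}
We have $\sum_{R\subset Q}\|b_R\|_\Xi^2\lesssim|Q|$ for all dyadic $Q$, so that $\Pi$ is bounded on $L_2$. The functions $T_0h_Q$ take values in $X$ and satisfy
\begin{equation}\label{tail}
\int_{\R^n\setminus3Q^{(s)}}\|T_0h_Q\|_\Xi\lesssim2^{-\gamma s}|Q|^{\frac12}\qquad(s\ge0).
\end{equation}
For any Hilbert space $\mathcal L$ and any finite family of linear maps $\Theta_Q:X\to\mathcal L$,
\begin{equation}\label{synth}
\int_{\R^n}\Big\|\sum_Q\Theta_Q\big(T_0h_Q(x)\big)\Big\|_{\mathcal L}^2\,dx\lesssim\sum_Q\|\Theta_Q\|^2.
\end{equation}
\end{lemma}

\subsection{Weak type $(1,1)$ boundedness}\label{CZproof}

By approximation in $L_2$, let $f=Fe$, where $F\ge0$ is a compactly supported dyadic step function with values in $L_1(\RR)\cap\RR$. As $k_0\to-\infty$, both $T_0f_{k_0}$ and the part of $\Pi f$ coming from generations $k<k_0$ tend to zero in $L_2$. Fix $k_0$ so that their squared norms are at most $\|F\|_1$, and discard them using Lemma \ref{N}.

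From now on, the dyadic filtration and all sums over cubes start at generation $k_0$. Cuculescu projections of earlier generations are set equal to $\1$. We keep the notation $V_k,z_k,G,\rho,\sigma$ of Section \ref{S1}, and denote by $V_Q$, $q_Q$, etc.\ the values of adapted sequences on cubes of the corresponding generation. Put
$$Z_Q=|Q|^{-\frac12}\,V_Q^{-1}\Big(\int Fh_Q\Big)V_Q^{-1}.$$
Only finitely many $Z_Q$ are nonzero. Positivity gives $\pm\int Fh_Q\le|Q|^{1/2}F_Q$. It also gives $F_k\le2^nF_{k-1}$, so $\|z_k\|_\infty\le2^n$. By Lemma \ref{logdet},
\begin{equation}\label{Z}
\|Z_Q\|_\infty\le1,\qquad\sum_Q|Q|\,\|Z_Q\|_2^2=\sum_{k>k_0}\|z_k\|_2^2\lesssim\|F\|_1.
\end{equation}

\noindent\textbf{The paraproduct.} Let $w_k=F_k(\1+F_k)^{-1}$, so that $F_k=V_kw_kV_k$. We have
$$w_k-w_{k-1}=V_{k-1}^{-1}\big(\1-(\1+z_k)^{-1}\big)V_{k-1}^{-1}\le V_{k-1}^{-1}z_kV_{k-1}^{-1}.$$
Hence $0\le w_k\le w_{k_0}+\sum_{k_0<j\le k}V_{j-1}^{-1}z_jV_{j-1}^{-1}$. The right side is an $L_2(\RR)$-valued dyadic martingale whose squared $L_2$ norm is $\lesssim\|F\|_1$. Take the projections $r_k,q_k$ of Paragraph \ref{suff} and insert $r_R,q_R$ around the term of index $R$. Orthogonality, \eqref{sides}, Carleson's lemma and Doob's inequality give
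$$\Big\|r\Big(\sum_Rh_Rb_Rf_R\Big)q\Big\|_2^2\le6\sum_R\|b_R\|_\Xi^2\|w_R\|_2^2\lesssim\int_{\R^n}\sup_k\|w_k(x)\|_2^2\,dx\lesssim\|F\|_1.$$
By \eqref{cut}, the paraproduct satisfies the required estimate.

\smallskip
\noindent\textbf{Splitting the remaining term.} With $m_Q=|Q|^{1/2}T_0h_Q$, we have
$$T_0(f-f_{k_0})(x)=\sum_Qm_Q(x)\,V_QZ_QV_Qe.$$
Let $W_Q^1=\1+G_Q$ and $W_Q^2=(\1+\rho_Q)\otimes1$. For $i=1,2$, define linear maps on $X$ by
$$u_Q^i(\xi)=(W_Q^i)^{\frac12}(W_Q^1+W_Q^2)^{-1}\xi V_Q.$$
Then $\xi V_Q=\sum_i(W_Q^i)^{1/2}u_Q^i(\xi)$, and $\|u_Q^i(\xi)\|_\infty\le\|\xi\|_\Xi$ by \eqref{weights}. Fix $i$ and drop it from the notation. It suffices to prove $N(Y)\lesssim\|F\|_1$ for
$$Y=\sum_QY_Q,\qquad Y_Q(x)=W_Q^{\frac12}\,u_Q(m_Q(x))\,Z_QV_Qe.$$

Let $(\mathcal N,D)=(\RR,G)$ if $i=1$, and $(\mathcal N,D)=(\M,\rho)$ if $i=2$. From here on, $r_Q\in\mathcal N$ denote the Cuculescu projections of $D$, and $q_Q\in\M$ those of $\sigma$. Thus
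\begin{equation}\label{sides2}
\|r_QW_Q^{1/2}\|^2\le2,\qquad\|V_Qeq_Q\|^2\le2.
\end{equation}
Following \cite{Pa}, we dilate these projections by setting
$$\zeta(x)=\bigwedge_{Q:\,x\in3Q}r_Q,\qquad\zeta'(x)=\bigwedge_{Q:\,x\in3Q}q_Q.$$
The complement of $\zeta(x)$ is the join of the $r_{Q^{(1)}}-r_Q$ with $x\in3Q$. Hence $\int\tau_{\mathcal N}(\1-\zeta)\le3^n\|F\|_1$, and likewise for $\zeta'$. By Lemma \ref{N} and \eqref{rank}, it is enough to estimate
$$\zeta Y\zeta'=\zeta\Big(\sum_Qr_QY_Qq_Q\Big)\zeta'+\sum_Q\zeta\big(Y_Q-r_QY_Qq_Q\big)\zeta'=\mathsf A+\mathsf B.$$

\noindent\textbf{The term $\mathsf A$.} Apply \eqref{synth} with $\mathcal L=L_2(\RR)$ and
$$\Theta_Q(\xi)=|Q|^{\frac12}\,r_QW_Q^{\frac12}u_Q(\xi)Z_QV_Qeq_Q.$$
By \eqref{sides2}, $\|\Theta_Q\|\le2|Q|^{1/2}\|Z_Q\|_2$. So \eqref{Z} gives $\|\mathsf A\|_2^2\lesssim\|F\|_1$.

\smallskip
\noindent\textbf{The term $\mathsf B$.} The summand of index $Q$ vanishes on $3Q$. Let $s\ge1$ and $x\in3Q^{(s)}\setminus3Q^{(s-1)}$. Put $p=r_{Q^{(s)}}-r_Q$ and $p'=q_{Q^{(s)}}-q_Q$. Since $\zeta(x)\le r_{Q^{(s)}}$ and $\zeta'(x)\le q_{Q^{(s)}}$, the summand at $x$ equals
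\begin{equation}\label{three}
\zeta\big(pY_Qq_Q+pY_Qp'+r_QY_Qp'\big)\zeta'.
\end{equation}
Set
$$\alpha_{Q,s}=\|pW_Q^{1/2}\|_{L_2(\mathcal N)},\qquad\beta_{Q,s}=\|V_Qep'\|_2.$$
We estimate the first two terms of \eqref{three} by H\"older's inequality, separating the factor $\zeta pW_Q^{1/2}\in L_2(\mathcal N)$. This bounds the column $L_1$ norm if $\mathcal N=\RR$, and the row $L_1$ norm if $\mathcal N=\M$. The third term is estimated in the column norm. By \eqref{Z} and \eqref{sides2}, the norm of \eqref{three} in $L_1(\M;\KK_{rc})$ is at most
$$\|m_Q(x)\|_\Xi\Big(\sqrt2\,\alpha_{Q,s}\|Z_Q\|_2+\alpha_{Q,s}\beta_{Q,s}+\sqrt2\,\|Z_Q\|_2\,\beta_{Q,s}\Big).$$
The function $r_{k-s}-r_k$ is constant on cubes of generation $k$, and each increment $r_{j-1}-r_j$ occurs in it for $s$ values of $k$. Therefore
$$\sum_Q|Q|\,\alpha_{Q,s}^2\lesssim\sum_k\int_{\R^n}\tau_{\mathcal N}\big((r_{k-s}-r_k)(\1+D)\big)\le2s\|D\|_1.$$
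The same bound holds for $\beta_{Q,s}$, with $\sigma$ in place of $D$. Integrating by means of \eqref{tail}, we conclude that
\begin{align*}
\|\mathsf B\|_{L_1(\A;\KK_{rc})}&\lesssim\sum_{s\ge1}2^{-\gamma s}\sum_Q|Q|\big(\alpha_{Q,s}^2+\beta_{Q,s}^2+\|Z_Q\|_2^2\big)\\
&\lesssim\sum_{s\ge1}s2^{-\gamma s}\,\|F\|_1\lesssim\|F\|_1.
\end{align*}

\noindent\textbf{Conclusion.} Lemma \ref{N} now gives \eqref{goal}. In the column case $\rho=0$ and we omit $W^2_Q$. Only $\mathcal N=\RR$ then occurs, and all estimates are in column norms. \fin

\subsection{Necessity of the condition}

We transfer the example of Paragraph \ref{nec}. Let $\nu_{s,j}=10^l$, where $l\ge1$ is the position of $(s,j)$ in the lexicographic order. Fix a smooth $\chi:\R^n\to[0,1]$ supported in $\frac12\le|\omega|\le2$ and equal to $1$ on $0.9\le|\omega|\le1.2$. Let $T$ be the Fourier multiplier with symbol
$$\mu(\omega)=\sum_{s=1}^L\sum_{j=1}^d\chi(\omega/\nu_{s,j})\,\xi_j\in\Xi.$$
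Its convolution kernel is $\sum\nu_{s,j}^n\check\chi(\nu_{s,j}x)\xi_j$. By lacunarity it satisfies a) and b) with $\gamma=1$, up to a dimensional constant. Condition c) follows from the remark that closes Appendix A.

In \eqref{example}, replace each $\eps_{s,j}$ by $\exp(2\pi\sqrt{-1}\,\nu_{s,j}x_1)$. Multiply the result by a fixed Schwartz function $\phi$ with spectrum in $|\omega|\le1$ and $|\phi|\ge1$ on $\Omega=[0,1]^n$. The new function $f$ has column $L_1$ norm $\|\phi\|_1$. Its term of index $(i,s,j)$ has spectrum in $0.9\nu\le|\omega|\le1.2\nu$, where $\nu=\max\{\nu_{i,0},\nu_{s,j}\}$. So $Tf$ is $\phi$ times the right side of \eqref{output}. The rest of Paragraph \ref{nec} uses only $|\eps_{s,j}|=1$ and applies on $\Omega$. This completes the proof of Theorem C. \fin

\subsection{Examples and further comments}
\mbox{}

\noindent A. \emph{Hilbert-Schmidt kernels.} If $\Xi$ is the unit ball of $\Sc_2$, then $\kappa(\Xi)\le1$. By Bessel's inequality, c) follows from
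$$\int_Q\|T1_Q\|_{\Sc_2}^2+\|T^t1_Q\|_{\Sc_2}^2\le|Q|.$$
Theorem C covers, for instance, every Fourier multiplier with $\|\partial^\alpha\mu(\omega)\|_{\Sc_2}\lesssim|\omega|^{-|\alpha|}$ for $|\alpha|\le n+2$. If $(\psi_j)$ is a smooth Littlewood-Paley family, this includes the synthesis map $(f_j)\mapsto\sum_j\psi_j*f_j$ and its composition $(f_j)\mapsto(\psi_i*\sum_j\psi_j*f_j)_i$ with the square function.

\smallskip
\noindent B. \emph{The case $\HH=\C$.} Theorem B1 of \cite{MP} assumes a bound for $T$ on $L_2$ instead of c). Our argument gives that statement too, without $L_2$ pseudo-localization. Take $f\ge0$ and $F=f\otimes e_{11}$, so that $G=0$ and $\rho=\sigma=f$ are admissible. Run Paragraph \ref{CZproof} with $T_0=T$ and without $W_Q^1$. Then $\mathsf A=\zeta(Tg)\zeta$, where $g=\sum_Qh_Q\,q_Q(\int fh_Q)q_Q$. By \eqref{Z} and \eqref{sides2}, $\|g\|_2^2\lesssim\|f\|_1$, so \eqref{synth} is not needed.

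\smallskip
\noindent C. \emph{Scope.} Our conditions characterize sets of coefficients, which may be used in any order. They do not characterize individual operators. We have also kept the Lipschitz smoothness of \cite{MP}, so Theorem C does not contain the results of \cite{CCP,CLW,HWWX,La} for rougher scalar kernels.

\section*{Appendix A. Estimates for Haar coefficients}

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{L2} by the Haar basis approach to the $T1$ theorem, see \cite{Fi}. What matters is that only the norms of the matrix coefficients are used. All norms below are $\|\ \|_\Xi$, and $\gamma<1$.

\subsection*{\textnormal{A.1.} Decay and Carleson conditions}
Let $c_R$ and $\ell(R)$ be the center and side of $R$. Condition a), and condition b) together with $\int h_R=0$, give
\begin{equation}\label{A1}
\int_{3R\setminus R}\|Th_R\|\lesssim|R|^{\frac12},\qquad\|Th_R(x)\|\lesssim\frac{|R|^{\frac12}\ell(R)^\gamma}{|x-c_R|^{n+\gamma}}\quad(x\notin3R).
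\end{equation}
The same holds for $T^t$. Since $\Pi h_Q$ is supported in $Q$, this proves \eqref{tail}. By a) and the first part of c), $\langle Tg,h\rangle\in X$ for all compactly supported dyadic step functions $g,h$. Hence $Th_Q$, $T^th_Q$ and $T_0h_Q$ take values in $X$.

For $R\subset Q$ put $\theta(R,Q)=(1+\dist(R,Q^c)/\ell(R))^{-\gamma}$. Then
\begin{equation}\label{A2}
\int_{Q^c}\|Th_R\|+\|T^th_R\|\lesssim|R|^{\frac12}\theta(R,Q),\qquad\sum_{R:\,R^{(s)}=Q}\theta(R,Q)\lesssim2^{s(n-\gamma)}.
\end{equation}
The first estimate follows from \eqref{A1}. The second holds because at most $c_n2^{s(n-1)}$ of the cubes lie at each distance $j\ell(R)$ from $Q^c$, where $0\le j<2^s$. Let $b_R'=\int Th_R$. As $\theta^2\le\theta$, we deduce
\begin{equation}\label{A3}
\sum_{R\subset Q}\Big(\|b_R-\langle T1_Q,h_R\rangle\|^2+\|b_R'-\langle Th_R,1_Q\rangle\|^2\Big)\lesssim|Q|.
\end{equation}
By c), both $(\|b_R\|^2)$ and $(\|b_R'\|^2)$ satisfy the Carleson condition.

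\subsection*{\textnormal{A.2.} The Schur test}
Write $\av_R$ for the average on $R$, and set
$$a_{QR}=\langle Th_Q,h_R\rangle-b_R\av_R(h_Q)-b_Q'\av_Q(h_R).$$
Then $T_0h_Q=b_Q'|Q|^{-1}1_Q+\sum_Ra_{QR}h_R$. The first term satisfies \eqref{synth} by the dual form of the Carleson embedding theorem. For the second, it suffices to show that the scalar matrix $(\|a_{QR}\|)$ is bounded on $\ell_2$.

If $\ell(Q)=\ell(R)$, then $\|a_{QR}\|\lesssim(1+|c_Q-c_R|/\ell(Q))^{-n-\gamma}$. For $Q\ne R$ this follows from \eqref{A1}. For $Q=R$, expand in the children of $Q$ and use a) and the first part of c). This part of the matrix is therefore bounded.

By symmetry, it remains to consider $\ell(Q)=2^s\ell(R)$ for a fixed $s\ge1$. Here
$$a_{QR}=\int\big(h_Q-\av_R(h_Q)\big)\,T^th_R,$$
and the integrand vanishes on $R^{(s-1)}$. The sum of $|h_Q-\av_R(h_Q)|$ over the cubes $Q$ of one generation is $\lesssim|Q|^{-1/2}$. So \eqref{A2} gives
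$$\sum_Q\|a_{QR}\|\lesssim2^{-sn/2}\,\theta(R,R^{(s-1)})\le2^{-sn/2}.$$
Now fix $Q$. Use this estimate and \eqref{A2} for $R\subset3Q$, and the pointwise bound in \eqref{A1} for the other cubes. We get
$$\sum_R\|a_{QR}\|\lesssim2^{sn/2}\,2^{-\gamma s}.$$
By Schur's test, this part of the matrix has norm $\lesssim2^{-\gamma s/2}$. Summing over $s$ proves \eqref{synth}. \fin

Finally, let $T$ be a Fourier multiplier whose symbol $\mu$ takes values in $\Xi$ and whose kernel satisfies a) and b). Plancherel's theorem gives the first part of c). The integrable function $Th_R$ has Fourier transform $\mu\widehat{h_R}$, which vanishes at the origin. Thus $b_R'=0$, and likewise $b_R=0$. The proof of \eqref{A3} used only a) and b), so the second part of c) holds up to a constant.

\end{document}
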